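\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Core}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bd}{\partial}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{intro-theorem}{Theorem}
\newtheorem{intro-corollary}[intro-theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{intro-remark}[intro-theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Tripods and growth of intersection numbers]{Tripods and the growth
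of intersection numbers for free group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrstock, Bestvina and Clay determined how fast the intersection number
$i(T,T'\phi^n)$ grows when $T,T'$ lie in Outer space and $\phi$ is fully
irreducible. We give a short proof of their theorem that needs neither
Nielsen paths nor lower bounds on the lengths of vanishing paths.
\end{abstract}

\maketitle

\section*{Introduction}

Many questions about the outer automorphism group of the free group
$F=F_k$, $k\geq2$, are modeled on facts about surfaces. One such fact is
that iterating a pseudo-Anosov homeomorphism makes the intersection number
of two curves grow like the powers of the expansion factor. In the free
group, curves are replaced by trees, for instance those in the
unprojectivized Outer space $cv_k$, and Guirardel's core provides an
intersection number $i(T,T')$ \cite{G}. The role of the pseudo-Anosov is
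played by a \emph{fully irreducible} $\phi\in\Out(F)$, one with no positive
power that preserves the conjugacy class of a nontrivial proper free factor.

The surface statement does not carry over unchanged. The expansion factors
of $\phi$ and $\phi^{-1}$ can differ, although
$i(T,T\phi^n)=i(T,T\phi^{-n})$. Behrstock, Bestvina and Clay found that the
answer is governed by the \emph{stable tree} $T^+$, the projective limit of
the trees $T\phi^n$. What matters is whether $T^+$ is \emph{geometric}, that
is, dual to a measured foliation of a finite $2$--complex \cite{LP}. For
sequences indexed by $n\geq0$, write $a_n\lesssim b_n$ if $a_n\leq Cb_n+C$
for some constant $C$, and $a_n\sim b_n$ if $a_n\lesssim b_n\lesssim a_n$.

\begin{intro-theorem}[\cite{BBC}]\label{th:main}
Let $\phi\in\Out(F_k)$ be fully irreducible, with stable tree $T^+$, and let
$\lambda$ and $\mu$ be the expansion factors of $\phi$ and $\phi^{-1}$. For
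all $T,T'\in cv_k$:
\begin{itemize}
\item[1.] $i(T,T'\phi^n)\sim\lambda^n$ when $T^+$ is geometric;
\item[2.] $i(T,T'\phi^n)\sim\sum_{j=0}^n\lambda^{n-j}\mu^j$ when $T^+$ is
nongeometric.
\end{itemize}
\end{intro-theorem}

\begin{intro-remark}
The sum equals $(n+1)\lambda^n$ if $\lambda=\mu$, and grows like
$\max\{\lambda,\mu\}^n$ otherwise.
\end{intro-remark}

As noted in \cite{BBC}, an inequality of Handel and Mosher follows. Our
proof does not use that inequality, so the deduction remains available.

\begin{intro-corollary}[\cite{HM}]
If the stable tree of $\phi$ is geometric and that of $\phi^{-1}$ is not,
then $\lambda>\mu$.
\end{intro-corollary}

\begin{proof}
Apply Theorem \ref{th:main} to both sides of
$i(T,T\phi^n)=i(T,T\phi^{-n})$. It shows that $\sum_j(\mu/\lambda)^j$
converges.
\end{proof}

The only earlier proof of Theorem \ref{th:main} that we know is the original
one. (Horbez \cite{H} proves an analogous exponential growth along combing
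paths, without an exact rate.) That proof first compares the intersection
number with the volume of the tree spanned by the preimage of a point under
an iterated train-track map, by means of an algorithm that computes the
core. It then measures the paths collapsed by the iterates, called vanishing
paths. This requires the Bestvina--Feighn criterion for geometricity in
terms of Nielsen paths, the structure of stable train-track maps, two lemmas
of \cite{BFH} on iterated paths, and two ways of measuring legality.

We keep the comparison, for which we give a direct proof, and replace the
study of vanishing paths by two counting arguments. If $T^+$ is
nongeometric, we find one tripod in $T^+$ such that the spanned trees,
projected to $T^+$, contain about $\mu^j$ copies of it at scale
$\lambda^{n-j}$. The copies may overlap, but trivial arc stabilizers force
them to branch in different directions. Hence each scale contributes
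$\lambda^{n-j}\mu^j$ to the volume. If $T^+$ is geometric, it is glued from
translates of one finite tree. We imitate this gluing in $T\phi^n$, and an
Euler characteristic count shows that the outcome stays close to $T\phi^n$.

The tripod is found in a limit set of the kind introduced by Coulbois,
Hilion and Lustig \cite{CHL}, and Proposition \ref{prop:tripod} is related
to their characterization of geometric trees by finiteness of the heart.
The self-similarity of these sets is due to Coulbois \cite{C}, who used it
to compute their Hausdorff dimension. We construct the sets from scratch,
and do not need his analysis of how the pieces intersect. The geometric case
borrows Levitt's lower bound for the cost of an equivalence relation
\cite{L} and a volume count from the theory of systems of isometries
\cite{GLP}; both are proved where they are used. Beyond elementary facts on
trees, we quote only the existence of train-track maps, the construction of
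$T^+$ (Theorem \ref{th:stable}), and a standard reformulation of the
definition of a geometric tree (Theorem \ref{th:GL}).

The paper is arranged as follows. Section \ref{sc:core} recalls the core and
shows that the choice of $T,T'$ is immaterial. Section \ref{sc:slice} proves
the comparison and the bounds that hold for every $\phi$. The main
statements of these two sections come from \cite[\S\S2--5]{BBC}, but no
result of that paper is assumed. Section \ref{sc:stable} produces the
tripod, and Section \ref{sc:growth} treats the two cases of Theorem
\ref{th:main}. First we fix terminology. The letters $c,C$ denote positive
constants, independent of $n$, that may change from line to line.

\medskip\noindent{\bf $\R$--trees:} A \emph{tree} is an $\R$--tree, and an
\emph{$F$--tree} is a tree on which $F$ acts by isometries. A
\emph{direction} at a point is a component of its complement. Length measure
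is denoted by $\vol$. A \emph{finite tree} is the convex hull of a finite
set $P$, and we write $\|P\|$ for its volume. Thus $2\|P\|$ is the length of
a shortest closed tour through $P$. If $u$ is an $L$--Lipschitz map of trees
and every point of a finite set $P'$ is within $r$ of $u(P)$, then
\begin{equation}\label{eq:hull}
\|P'\|\leq L\|P\|+r\,\#P'.
\end{equation}
To see this, join each point of $P'$ to the image of the hull of $P$. A map
$u$ has \emph{backtracking at most $B$} if $u([x,x'])$ always lies within
$B$ of $[u(x),u(x')]$. Quasi-isometries of trees have bounded backtracking.

\medskip\noindent{\bf Free trees:} A \emph{free tree} is a metric simplicial
$F$--tree on which the action is free and cocompact. The minimal ones make
up $cv_k$. Any two free trees are related by an equivariant Lipschitz map.
Such a map is a quasi-isometry, and it respects the identification of the
ends of both trees with $\bd F$. Two continuous equivariant maps from a free
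tree to an $F$--tree are a bounded distance apart. If $\Phi\in\Aut(F)$
represents $\phi$, then $T\phi=T\Phi$ is the tree $T$ with $w$ acting as
$\Phi(w)$.

\medskip\noindent{\bf Train-track representatives:} Let $\Phi$ represent a
fully irreducible $\phi$. By \cite{BH} there are $T\in cv_k$ and a
surjection $f\co T\to T$ with $f(wx)=\Phi(w)f(x)$, taking vertices to
vertices, such that each $f^n$ embeds each edge and stretches it uniformly
by $\lambda^n$. Here $\lambda>1$ is the \emph{expansion factor}. For large
$n$ the $f^n$--image of any edge contains an edge from every orbit. We call
$f$ a \emph{train-track map}. A segment or line is \emph{legal} if all the
$f^n$ are injective on it. This can be checked on pairs of consecutive
edges.

\section{The Guirardel core}\label{sc:core}

In this section we express the intersection number in terms of subsets of
$\bd F$ and see how it changes when one tree is replaced by another.

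\begin{definition}[\cite{G}]
Let $T,T'$ be free trees with basepoints $p,p'$. A \emph{quadrant} is a
product $\delta\times\delta'$ of directions in $T$ and $T'$. It is
\emph{heavy} if it contains a sequence $(w_jp,w_jp')$, $w_j\in F$, going to
infinity in both factors, and \emph{light} otherwise. The \emph{core} is the
complement in $T\times T'$ of all light quadrants, and $i(T,T')$ is the area
of its quotient by $F$.
\end{definition}

Clearly $i(T,T')=i(T',T)=i(T\phi,T'\phi)$.

\begin{definition}
Removing the interior of an edge $e$ from a free tree $T$ leaves two
\emph{sides}. Let $U_e\subset\bd F$ be the set of ends of one of them. Given
a clopen set $U\subset\bd F$, call a subtree \emph{pure} if all of its ends
lie in $U$ or none does. The \emph{slice} $\Core_T(U)$ is the union of the
edges of $T$ that have no pure side.
\end{definition}

\begin{lemma}\label{lm:sum}
$i(T,T')=\sum_e\vol(e)\vol(\Core_{T'}(U_e))$, where $e$ runs over
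representatives of the orbits of edges of $T$.
\end{lemma}

\begin{proof}
By compactness of $F\cup\bd F$, a quadrant is heavy exactly when its two
directions share an end. Let $x,x'$ be interior points of edges
$e\subset T$, $e'\subset T'$. Every direction containing $x$ contains a side
of $e$, and each side of $e$ has the same ends as some direction containing
$x$. The same holds for $x'$. So $(x,x')$ is in the core if and only if each
side of $e$ shares an end with each side of $e'$, which says that
$e'\subset\Core_{T'}(U_e)$.
\end{proof}

\begin{lemma}\label{lm:change}
Given free trees $T,T'$, there is a constant $C$ such that every free tree
$A$ satisfies
\[ i(A,T')\leq C\,i(A,T)+C\vol(A/F). \]
\end{lemma}

\begin{proof}
By Lemma \ref{lm:sum} it suffices to prove
$\vol(\Core_{T'}(U))\leq C\vol(\Core_T(U))+C$ for all clopen $U$. As $U$ is
clopen, some nonempty finite simplicial subtree $X\subset T$ has only pure
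complementary components. Take $X$ minimal. If an edge of $X$ had a pure
side, we could remove that side and the open edge from $X$. Hence
$\vol(X)\leq\vol(\Core_T(U))$.

Fix equivariant Lipschitz maps $u\co T\to T'$ and $u'\co T'\to T$, and a
bound $r$ on the distance from $uu'$ to the identity. The closed
$r$--neighborhood $X'$ of $u(X)$ is a subtree containing $(u')^{-1}(X)$. It
is covered by balls of fixed radius about the images of the vertices of $X$,
so $\vol(X')\leq C\vol(X)+C$. An edge not contained in $X'$ has a side
disjoint from $X'$. That side is pure, since $u'$ maps it into a component
of $T-X$. Therefore $\Core_{T'}(U)\subset X'$.
\end{proof}

\begin{corollary}\label{co:indep}
Up to $\sim$, the sequence $I_n=i(T,T'\phi^n)$ is the same for all free
trees $T,T'$, and is unchanged when $\phi$ is replaced by $\phi^{-1}$.
\end{corollary}

\begin{proof}
We have $I_n=i(T'\phi^n,T)=i(T\phi^{-n},T')$, and $\phi$ preserves the
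volume of the quotient. Apply Lemma \ref{lm:change} to each expression.
\end{proof}

\section{Slices of the core}\label{sc:slice}

We now compare $I_n$ with the volume spanned by the preimage of a point. It
is convenient to take preimages under a train-track map for $\phi^{-1}$.

\begin{convention}\label{con}
From here on $\phi,\lambda,\mu$ are as in Theorem \ref{th:main}, and $\Phi$
represents $\phi$. We fix train-track maps $f\co T\to T$ for $\Phi$ and
$g\co S\to S$ for $\Phi^{-1}$, and an equivariant Lipschitz map
$\tau\co S\to T$. Since $f\tau g$ is also equivariant,
\begin{equation}\label{eq:commute}
d(\tau(x),f\tau g(x))\leq C\qquad\text{for all }x\in S.
\end{equation}
Let $\E$ be a set of orbit representatives for the edges of $S$, and let $M$
be the largest of their lengths. For an edge $e$ of $S$ with midpoint $p_e$,
put $P_n(e)=g^{-n}(p_e)$.
\end{convention}

Fix an edge $e_0$ of $S$. The pairs $(e,w)\in\E\times F$ with
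$e\subset g^n(we_0)$ correspond bijectively to the edges of $g^n(e_0)$, a
segment of length $\mu^n\vol(e_0)$. Thus
\begin{equation}\label{eq:count}
c\mu^n\leq\#\{(e,w)\in\E\times F\mid e\subset g^n(we_0)\}\leq C\mu^n.
\end{equation}
The set $P_n(e)$ consists of one interior point from each edge whose
$g^n$--image contains $e$. Summing over $e_0\in\E$ therefore gives
$\sum_{e\in\E}\#P_n(e)\sim\mu^n$.

\begin{lemma}\label{lm:lines}
There is a number $r$ such that each edge of $S$ lies on two legal lines
whose intersection has length at most $r$.
\end{lemma}

\begin{proof}
A sufficiently long legal segment contains two coherently oriented edges
$e'$ and $we'$ with $w\neq1$, and then the axis $\ell$ of $w$ is legal.
Passing to a root, assume that $w$ is not a proper power. The legal line
$g^j(\ell)$ is the axis of $\Phi^{-j}(w)$, whose translation length is
$\mu^j$ times that of $w$. For large $j$, any given edge lies on a translate
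of $g^j(\ell)$ and on a translate of $g^{j+1}(\ell)$. These are axes of two
elements that have different translation lengths and are not proper powers.
Such elements of $F$ do not commute, so their axes have no common end. There
are finitely many orbits of edges, so the bound is uniform.
\end{proof}

\begin{proposition}\label{prop:estimate}
$I_n\sim\sum_{e\in\E}\|P_n(e)\|$.
\end{proposition}

\begin{proof}
Regard $e$ as an edge of $S\Phi^{-n}$, and let $U$ be the set of ends of one
of its sides. By Lemma \ref{lm:sum} and Corollary \ref{co:indep} it is
enough to show $\vol(\Core_S(U))\sim\|P\|$, where $P=P_n(e)$. Note that
$g^n\co S\to S\Phi^{-n}$ is equivariant.

A subtree of $S$ that misses $P$ is mapped by $g^n$ into a direction at
$p_e$, so it is pure. Hence $\Core_S(U)$ lies in the hull of $P$.

Conversely, suppose a side of an edge $e'$ contains a point $q\in P$ with
$d(q,e')>r$. By Lemma \ref{lm:lines}, some legal line through $q$ stays in
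that side. Its image under $g^n$ is a line through $e$, so exactly one of
its ends is in $U$, and the side is not pure. It follows that for
$q,q'\in P$ the slice contains every point of $[q,q']$ at distance at least
$r'=r+2M$ from both $q$ and $q'$. Now each point of the hull of $P$ lies on
such a segment $[q,q']$ whose length is at least half the diameter of $P$.
So either this diameter is at most $4r'$, or the hull lies within $r'$ of
$\Core_S(U)$. In both cases $\|P\|\leq C\vol(\Core_S(U))+C$.
\end{proof}

Two of the four inequalities in Theorem \ref{th:main} follow at once.

\begin{corollary}\label{co:bounds}
$\lambda^n\lesssim I_n\lesssim\sum_{j=0}^n\lambda^{n-j}\mu^j$.
\end{corollary}

\begin{proof}
The points of $P_n(e)$ lie in distinct edges, so
$\#P_n(e)\lesssim\|P_n(e)\|$ and hence $\mu^n\lesssim I_n$. Exchanging
$\phi$ and $\phi^{-1}$ gives the first inequality.

For the second, \eqref{eq:commute} places each point of $\tau(P_{n+1}(e))$
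within $C$ of $f\tau(P_n(e))$. By \eqref{eq:hull},
\[ \|\tau(P_{n+1}(e))\|\leq\lambda\|\tau(P_n(e))\|+C\mu^{n+1}, \]
so $\|\tau(P_n(e))\|\leq C\sum_{j=0}^n\lambda^{n-j}\mu^j$. Finally,
\eqref{eq:hull} applied to an equivariant Lipschitz map $T\to S$ gives
$\|P_n(e)\|\leq C\|\tau(P_n(e))\|+C\mu^n$.
\end{proof}

\section{The stable tree}\label{sc:stable}

The remaining two inequalities depend on $T^+$. After recalling the facts we
need, we show that the rescaled sets $P_n(e)$ converge in its completion,
and that one of the limits spans a tripod if $T^+$ is nongeometric.

\subsection{Stable trees and geometric trees}\label{ssc:facts}

\begin{theorem}[\cite{BFH,GJLL}]\label{th:stable}
The stable tree $T^+$ is, up to scale, the metric quotient of $T$ for the
pseudometric $\lim_n\lambda^{-n}d(f^n(x),f^n(x'))$. It is a minimal
$F$--tree, and no nontrivial element of $F$ fixes a nondegenerate arc of it.
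\end{theorem}

It is immediate from the formula that the quotient map $\pi\co T\to T^+$ is
equivariant, $1$--Lipschitz, and isometric on legal segments. Likewise $f$
induces a bijection $H$ of $T^+$ that multiplies distances by $\lambda$,
with $H\pi=\pi f$ and $H(wy)=\Phi(w)H(y)$. If $f$ has backtracking at most
$B_0$, then $f^n$ has backtracking at most $B_0(1+\dots+\lambda^{n-1})$. In
the limit, $\pi$ has backtracking at most $B=B_0/(\lambda-1)$.

Next let $a_1,\dots,a_k$ be a basis of $F$, and let $R$ be its Cayley tree,
with edges $[w,wa_i]$ of length one. Let $Y$ be an $F$--tree and
$K\subset Y$ a finite subtree meeting each $a_iK$. Take disjoint copies of
the trees $wK$, $w\in F$. For each edge $[w,wa_i]$ of $R$, glue the two
corresponding copies along $wK\cap wa_iK$. Because $R$ is a tree, the result
is an $F$--tree $Y_K$ in which every copy embeds isometrically. The copies
containing a given point are indexed by the vertices of a subtree of $R$.

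The natural equivariant map $Y_K\to Y$ is isometric on each copy. If $Y$ is
minimal then this map is onto, so it is an isometry exactly when it is
injective, that is, when
\begin{equation}\label{eq:geo}
uK\cap wK\subset vK\qquad\text{whenever $u,v,w\in F$ and $v\in[u,w]$ in $R$.}
\end{equation}

\begin{theorem}[\cite{GL,LP}]\label{th:GL}
Fix any basis of $F$. A minimal $F$--tree $Y$ is geometric if and only if
$Y_K\to Y$ is an isometry for some finite subtree $K$ meeting each $a_iK$.
\end{theorem}

The latter condition is how geometric trees are defined in
\cite[\S II]{GL}. It agrees with the definition by foliations in \cite{LP},
as each paper shows that its notion is equivalent to not being a nontrivial
strong limit.

\subsection{Limit sets}

Put $\rho_n=H^{-n}\pi\tau\co S\to T^+$. Both the Lipschitz constant and the
backtracking of $\rho_n$ are at most $C\lambda^{-n}$. By \eqref{eq:commute},
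\[ d(\rho_{n+1}(x),\rho_n g(x))
=\lambda^{-n-1}d(\pi\tau(x),\pi f\tau g(x))\leq C\lambda^{-n}. \]
For $p\in S$, the map $g$ takes $g^{-n-1}(p)$ onto $g^{-n}(p)$. So the
finite sets $\rho_n(g^{-n}(p))$ form a Cauchy sequence for the Hausdorff
distance. They converge to a nonempty compact subset $\Omega(p)$ of the
metric completion $\overline{T^+}$, and
\begin{equation}\label{eq:rate}
d_{\mathrm{Haus}}\bigl(\rho_n(g^{-n}(p)),\Omega(p)\bigr)\leq C_0\lambda^{-n}
\end{equation}
for a constant $C_0$. The completion is a tree to which $H$ and the action
extend. Interior points of its segments belong to $T^+$.

\begin{lemma}\label{lm:omega}
The sets $\Omega(p)$ have the following properties.
\begin{itemize}
\item[1.] $\Omega(wp)=w\Omega(p)$ and $H^{-j}\Omega(p)\subset\Omega(g^j(p))$
for $w\in F$ and $j\geq0$.
\item[2.] All interior points of an edge $e$ give the same set $\Omega(e)$.
For a vertex $v$, the set $\Omega(v)$ is the union of the $\Omega(e)$ over
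the edges at $v$, and each of its points lies in $\Omega(e)$ for at least
two such edges.
\item[3.] If $q\in[p,p']$, then $\Omega(q)$ meets every segment $[z,z']$
with $z\in\Omega(p)$ and $z'\in\Omega(p')$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Pass to the limit in $\rho_n(g^{-n}(wp))=w\rho_n(g^{-n}(p))$ and in
\[ H^{-j}\rho_n(g^{-n}(p))\subset\rho_{n+j}\bigl(g^{-n-j}(g^j(p))\bigr). \]

2. Let $p$ be interior to $e$ and let $p'\in e$. Each point of $g^{-n}(p)$
lies in an edge whose image contains $e$, so it is within $M$ of
$g^{-n}(p')$. The Lipschitz constants of the $\rho_n$ tend to zero, so
$\Omega(p)\subset\Omega(p')$. This shows that $\Omega(e)$ is well defined
and is contained in $\Omega(v)$ for both endpoints $v$ of $e$.

Now write $z\in\Omega(v)$ as $\lim\rho_n(x_n)$ with $g^n(x_n)=v$. By Lemma
\ref{lm:lines}, $x_n$ is the midpoint of a legal segment of length $2M$. The
$g^n$--image of this segment contains two edges $e\neq e'$ at $v$, so $x_n$
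is within $M$ of both $P_n(e)$ and $P_n(e')$. Some pair $e,e'$ occurs for
infinitely many $n$, and then $z\in\Omega(e)\cap\Omega(e')$.

3. Write $z=\lim\rho_n(x_n)$ and $z'=\lim\rho_n(x_n')$ with $g^n(x_n)=p$ and
$g^n(x_n')=p'$. By connectedness, $[x_n,x_n']$ contains a point of
$g^{-n}(q)$. Its image under $\rho_n$ is within $C\lambda^{-n}$ of
$[\rho_n(x_n),\rho_n(x_n')]$. Hence the compact sets $\Omega(q)$ and
$[z,z']$ are at distance zero.
\end{proof}

A \emph{tripod} is the hull of three points that do not lie on a common
segment. It consists of three \emph{legs} issuing from its \emph{center}.

\begin{proposition}\label{prop:tripod}
If $T^+$ is nongeometric, then some $\Omega(e)$ contains three points that
span a tripod.
\end{proposition}

\begin{proof}
Suppose not. Then the hull $J_e$ of each $\Omega(e)$ is a segment, possibly
degenerate: it joins two points that realize the diameter of $\Omega(e)$. We
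will show that $T^+$ is geometric.

First, $\Omega(e)\subset T^+$. Suppose $z\in\Omega(e)-T^+$. By Lemma
\ref{lm:omega}(2), the edges $e'$ with $z\in\Omega(e')$ form a nonempty
subforest of $S$ without vertices of valence one, so there are infinitely
many of them. As $z\notin T^+$, it is an endpoint of each such $J_{e'}$. The
pairs consisting of an edge $e'$ and an endpoint of $J_{e'}$ fall into
finitely many orbits, so some $w\neq1$ fixes $z$. Being elliptic, $w$ also
fixes the midpoint $y'$ of $[y,wy]$ for any $y\in T^+$. Thus $w$ fixes
$[y',z)\subset T^+$, contrary to Theorem \ref{th:stable}.

Lift a maximal subtree of $S/F$ to $\Sigma\subset S$. Collapsing each
$w\Sigma$ to a point turns $S$ into the Cayley tree $R$ of a basis
$a_1,\dots,a_k$. Let $\Omega=\bigcup_{p\in\Sigma}\Omega(p)$, and let $K$ be
its hull. Then $K$ is spanned by the finitely many segments $J_e$ with $e$
meeting $\Sigma$, so it is a finite subtree of $T^+$. It meets $a_iK$,
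because an edge joins $\Sigma$ to $a_i\Sigma$.

It remains to check \eqref{eq:geo}. Suppose that $v$ lies strictly between
$u$ and $w$, and that $y\in uK\cap wK$ but $y\notin vK$. Then $vK$ lies in
one direction $\delta$ at $y$. Since $\delta$ is convex and misses $y$,
there are points $z\in u\Omega$ and $z'\in w\Omega$ outside $\delta$. The
complement of $\delta$ is also convex, so $[z,z']$ misses $v\Omega$. This
contradicts Lemma \ref{lm:omega}(3), as every segment from $u\Sigma$ to
$w\Sigma$ meets $v\Sigma$. By Theorem \ref{th:GL}, $T^+$ is geometric.
\end{proof}

\section{Growth rates}\label{sc:growth}

By Corollary \ref{co:bounds}, we need a lower bound on $I_n$ when $T^+$ is
nongeometric and an upper bound when it is geometric.

\subsection{\texorpdfstring{$T^+$}{T+} nongeometric}

The next lemma allows us to add up the contributions of tripods of different
sizes, however they overlap. By the \emph{germ} of a leg we mean the center
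of the tripod together with the direction in which the leg leaves it.

\begin{lemma}\label{lm:tripods}
Let $K$ be a finite tree. Let $N(r)$ be the number of germs of legs of those
tripods in $K$ whose three legs are longer than $r$. Then
\[ \vol(K)\geq\frac13\int_0^\infty N(r)\,dr. \]
\end{lemma}

\begin{proof}
Fix a vertex $o$ of $K$ and set $\eta(x)=\max\{d(x,x')\mid x\in[o,x']\}$.
This function has slope $\pm1$ on the interior of each edge, so
$\vol(K)=\int_0^\infty\#\eta^{-1}(r)\,dr$.

Suppose $N(r)>0$. The set $K_r=\{\eta\geq r\}$ is a finite subtree
containing $o$, and $\eta=r$ at each of its terminal points other than $o$.
Consider a tripod with center $b$ and legs longer than $r$. At least two
legs lead away from $o$, and any such leg has an initial segment in $K_r$. A
remaining leg starts along $[b,o]\subset K_r$. So each germ counted by
$N(r)$ is a direction at a branch point of $K_r$. If $K_r$ has $t$ terminal
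points, summing over its branch points gives
\[ N(r)\leq\sum_b\deg(b)\leq3\sum_b(\deg(b)-2)=3(t-2)\leq3\,\#\eta^{-1}(r).
\qedhere \]
\end{proof}

\begin{theorem}\label{th:nongeo}
If $T^+$ is nongeometric, then $I_n\sim\sum_{j=0}^n\lambda^{n-j}\mu^j$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:tripod} there are an edge $e_0$ and points
$z_1,z_2,z_3\in\Omega(e_0)$ spanning a tripod. Choose $\epsilon>0$ so that
its legs are longer than $2\epsilon$, and let $\Delta\subset T^+$ be the
subtripod with legs of length $\epsilon$. If each $z_i$ is moved by at most
$\epsilon$, the hull of the new points still contains $\Delta$. Choose
$m\geq0$ with $C_0\lambda^{-m}\leq\epsilon$.

Let $0\leq j\leq n-m$, and let $(e,w)\in\E\times F$ satisfy
$e\subset g^j(we_0)$. Then $p_e$ is the $g^j$--image of an interior point of
$we_0$, so Lemma \ref{lm:omega}(1) gives $H^{-j}(wz_i)\in\Omega(e)$. By
\eqref{eq:rate}, these three points are within
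$C_0\lambda^{-n}\leq\epsilon\lambda^{-j}$ of $\rho_n(P_n(e))$. Hence the
hull of $\rho_n(P_n(e))$ contains the tripod $H^{-j}(w\Delta)$, whose legs
have length $\epsilon\lambda^{-j}$.

Single out one leg of $\Delta$. Since arc stabilizers are trivial, distinct
elements $w$ carry its germ to distinct germs. Let $N_e$ be the counting
function of Lemma \ref{lm:tripods} for the hull of $\rho_n(P_n(e))$. Then
\eqref{eq:count} shows that $\sum_{e\in\E}N_e(r)\geq c\mu^j$ whenever
$r<\epsilon\lambda^{-j}$. Integrating over the disjoint intervals
$(\epsilon\lambda^{-j-1},\epsilon\lambda^{-j})$ yields
\[ \sum_{e\in\E}\|\rho_n(P_n(e))\|\geq c\sum_{j=0}^{n-m}\lambda^{-j}\mu^j. \]
As $\rho_n$ is $C\lambda^{-n}$--Lipschitz, we get
$\sum_{e\in\E}\|P_n(e)\|\geq c\sum_{j=0}^{n-m}\lambda^{n-j}\mu^j$. Each of
the $m$ missing terms is a fixed multiple of the term with $j=n-m$.
Proposition \ref{prop:estimate} now gives the lower bound, and Corollary
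\ref{co:bounds} gives the upper bound.
\end{proof}

\subsection{\texorpdfstring{$T^+$}{T+} geometric}

Fix a basis $a_1,\dots,a_k$ with Cayley tree $R$. By Theorem \ref{th:GL}
there is a finite subtree $K\subset T^+$ that meets each $a_iK$ and
satisfies \eqref{eq:geo}. Its translates cover $T^+$. We start with Levitt's
inequality \cite{L} in this setting.

\begin{lemma}\label{lm:cost}
$\vol(K)\leq\sum_{i=1}^k\vol(K\cap a_iK)$.
\end{lemma}

\begin{proof}
For any $m$, the tree $H^{-m}(K)$ meets every orbit. Cut it into countably
many Borel pieces and translate each piece into $K$. This gives a Borel set
$W\subset K$ that meets every orbit and has
$\vol(W)\leq\lambda^{-m}\vol(K)$. Let $\nu(y)$ be the least word length of
an element $w$ with $y\in wW$. For $s=a_i^{\pm1}$ put
\[ V_s=\{y\in K\cap sK\mid\nu(s^{-1}y)<\nu(y)\}. \]
If $y\in K-W$ and $s$ is the first letter of a shortest such $w$, then
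$y\in V_s$ by \eqref{eq:geo}. So the sets $V_s$ cover $K-W$. On the other
hand, $V_{a_i}$ and $a_iV_{a_i^{-1}}$ are disjoint subsets of $K\cap a_iK$,
being defined by opposite inequalities. Therefore
$\vol(K)-\vol(W)\leq\sum_i\vol(K\cap a_iK)$. Let $m\to\infty$.
\end{proof}

To transfer this inequality to $T\Phi^n$ we use the following estimate.

\begin{lemma}\label{lm:error}
For a fixed finite set $D\subset T$, we have
$\|f^n(D)\|=\lambda^n\|\pi(D)\|+O(1)$.
\end{lemma}

\begin{proof}
By the description of $\|\cdot\|$ through closed tours, it suffices to treat
$D=\{x,x'\}$. If $[x,x']$ is covered by $m$ edges, then $[f^n(x),f^n(x')]$
is covered by $m$ legal segments, and so is a concatenation of at most $m$
legal segments. The map $\pi$ is isometric on each of them and has
backtracking at most $B$. Thus $d(f^n(x),f^n(x'))$ differs by at most $2mB$
from $d(\pi f^n(x),\pi f^n(x'))=\lambda^nd(\pi(x),\pi(x'))$.
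\end{proof}

\begin{theorem}\label{th:geo}
If $T^+$ is geometric, then $I_n\sim\lambda^n$.
\end{theorem}

\begin{proof}
Let $D\subset T$ consist of one $\pi$--preimage of each terminal point of
$K$ and, for each $i$, two points $x_i$ and $a_i^{-1}x_i$ with
$\pi(x_i)\in K\cap a_iK$. Then $\pi(D)$ spans $K$, and $D$ meets each
$a_iD$. View $f^n$ as an equivariant map $T\to T\Phi^n$, and let
$X_n\subset T\Phi^n$ be the smallest simplicial subtree containing $f^n(D)$.
It meets each $a_iX_n$. Lemma \ref{lm:error}, applied to $D$ and to
$D\cup a_iD$, gives
\begin{align*}
\vol(X_n)&=\lambda^n\vol(K)+O(1),\\
\vol(X_n\cup a_iX_n)&=\lambda^n\vol(K\cup a_iK)+O(1).
\end{align*}
By inclusion--exclusion the same estimate holds for the intersections. Lemma
\ref{lm:cost} then gives
\begin{equation}\label{eq:euler}
\vol(X_n)-\sum_{i=1}^k\vol(X_n\cap a_iX_n)\leq C.
\end{equation}

Let $Z_n=(T\Phi^n)_{X_n}$ be the tree glued from copies of $X_n$ as in
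Section \ref{ssc:facts}. It is cocompact and maps equivariantly to
$T\Phi^n$, taking edges isometrically onto edges. In particular it is a free
tree.

The left side of \eqref{eq:euler} equals $\vol(Z_n/F)$. Indeed, let $e$ be
an edge of $Z_n$. The copies of $X_n$ containing $e$ are indexed by a
nonempty subtree of $R$, which is finite because the action is free. The
vertices of this subtree correspond to the translates of $e$ in $X_n$, and
its edges labeled $a_i$ correspond to the translates of $e$ in
$X_n\cap a_iX_n$. A finite tree has Euler characteristic one, so the orbit
of $e$ contributes exactly $\vol(e)$ to the left side of \eqref{eq:euler}.

The graphs $Z_n/F$ therefore have boundedly many edges. So, up to
isomorphism, only finitely many maps $Z_n/F\to T/F$ occur. The $F$--tree
$Z_n\Phi^{-n}$ is the pullback of the covering $T\to T/F$ under this map.
Hence the trees $Z_n\Phi^{-n}$ range over a finite set, and Lemma
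\ref{lm:change} applies to them with a single constant:
\[ I_n\sim i(R\Phi^{-n},T)\lesssim i(R\Phi^{-n},Z_n\Phi^{-n})=i(R,Z_n). \]

Finally, consider the edge $e=[1,a_i]$ of $R$. Let $Z'$ and $Z''$ be the
unions of the copies of $X_n$ indexed by its two sides. These subtrees cover
$Z_n$, their sets of ends are $U_e$ and its complement, and
$Z'\cap Z''\subset X_n$. An edge of $Z_n$ not contained in one of them has a
side contained in the other, and that side is pure. Thus
$\Core_{Z_n}(U_e)\subset X_n$. By Lemma \ref{lm:sum},
$i(R,Z_n)\leq k\vol(X_n)\lesssim\lambda^n$. Corollary \ref{co:bounds}
supplies the lower bound.
\end{proof}

In view of Corollary \ref{co:indep}, Theorems \ref{th:nongeo} and
\ref{th:geo} prove Theorem \ref{th:main}. We close with examples of Handel
and Mosher which show that the different behaviors all occur.

\begin{example}
The automorphism $a\mapsto ac$, $b\mapsto a$, $c\mapsto b$ of $F_3$ has a
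geometric stable tree, and $\lambda>1.4>\mu$ \cite[\S1]{HM}. Theorem
\ref{th:geo} gives $I_n\sim\lambda^n$. Its inverse has a nongeometric stable
tree, and Theorem \ref{th:nongeo} recovers the same rate, with the smallest
tripods making the main contribution. The same source gives a fully
irreducible product of two involutions in $\Out(F_3)$ with nongeometric
stable tree and $\lambda=\mu\approx3.199$. There all scales contribute
equally, and $I_n\sim n\lambda^n$.
\end{example}

\end{document}
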